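\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$\medskip}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem*{Theorem*}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{conv}[Theorem]{Convention}

\begin{document}
\title{{\bf Non-existence of birational small Cohen-Macaulay modules over radical extensions in mixed characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.4in}

\begin{abstract}
\noindent Let $S$ be an unramified regular local ring of mixed characteristic $p$ and $R$ its integral closure in a radical extension of its quotient field. Katz proved that $R$ has a birational small Cohen-Macaulay module when the extension is given by one $p$-th root. We show that his theorem fails for $p^n$-th roots, for every $p$ and every $n\geq 2$. More generally, we determine the types of radical extension for which such a module always exists: the degree must be prime to $p$ or equal to $p$. We also construct, for every $k$, an extension of a four dimensional complete $S$ by $p$-th roots for which the ranks of the small Cohen-Macaulay $R$-modules are exactly the positive multiples of $p^k$.
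\end{abstract}

\section{Introduction}
Hochster's conjecture \cite{Ho} predicts that a complete local domain has a small Cohen-Macaulay (CM) module, that is, a nonzero finitely generated module of maximal depth. Counterexamples containing $\mathbb{C}$ have recently been announced, see \cite{OA}, \cite{Ch} and the survey \cite{An}. One may still ask for such modules over particular classes of rings, and ask how small their rank can be taken. The best possible outcome is a module of rank one, also called a birational small CM module. Normal domains without one are known. Among them are the non Cohen-Macaulay factorial rings of \cite{FG} and the Segre products of \cite{Ma}.

Let $S$ be an unramified regular local ring of mixed characteristic $p>0$, with quotient field $L$. We say that a field extension $K/L$ is \textbf{radical of type} $(m_1,\dots,m_k)$ if
\[K=L(\theta_1,\dots,\theta_k),\qquad \theta_i^{m_i}\in S,\qquad [K:L]=m_1\cdots m_k.\]
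Let $R$ be the integral closure of $S$ in $K$. If no $m_i$ is divisible by $p$, then $R$ is Cohen-Macaulay. This is a form of Roberts's theorem on Abelian extensions \cite{Ro}, see \cite[Proposition 2.4]{Sr1}. Without that hypothesis $R$ can fail to be Cohen-Macaulay, already in degree $p$ (\cite{Ko}, \cite{Ka1}).

Katz \cite{Ka1} found a substitute: if $K$ is obtained by adjoining a $p$-th root of an arbitrary element of $S$, then $R$ has a birational small CM module. In \cite{Ka2} he took up $p^n$-th roots and obtained such a module under additional hypotheses, leaving the general case open. Sridhar constructed birational small CM modules for type $(p,p)$ when the two radicands are square free, coprime and $p$-th powers modulo $p$. This is done in \cite{Sr1} for $p=2$, and in \cite{Sr2} for odd $p$ under a further condition on the grade of an ideal. For certain longer towers, Katz and Sridhar showed that $R$ is Cohen-Macaulay or has a small CM algebra, see \cite{KS1} and \cite{KS2}.

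In this article we answer the question for $p^n$-th roots. The answer is negative, and in fact Katz's theorem extends to no other type whose degree is divisible by $p$. Our main result is

\begin{Theorem*}\noindent{\bf \ref{main}.}
Let $p$ be a prime, $m_1,\dots,m_k$ positive integers and $d:=m_1\cdots m_k$.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item For every unramified regular local ring $S$ of mixed characteristic $p$, the integral closure of $S$ in every radical extension of type $(m_1,\dots,m_k)$ admits a birational small CM module.
\item Either $p\nmid d$ or $d=p$.
\end{enumerate}
\item Let $p^2\mid m$, let $S:=\ZZ_p[x,y,a,b]_{(p,x,y,a,b)}$ and
\[f:=(x^m+p^ma)(y^m+p^mb)^{m-1}.\]
Then the integral closure of $S$ in $L(\sqrt[m]{f})$ admits no birational small CM module.
\end{enumerate}
\end{Theorem*}

The implication (b)$\Rightarrow$(a) consists of the theorems of Roberts and Katz. Sections 3 and 4 prove the rest. Along the way we show in \ref{squarefree} that a birational small CM module need not exist even for the $p$-th roots of two square free coprime elements. So the assumption in \cite{Sr1} and \cite{Sr2} that the radicands are $p$-th powers modulo $p$ cannot be dropped.

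The base rings in \ref{main} are localizations of polynomial rings, and the proof uses this. In Section 5 we give a different obstruction, which applies to complete rings and to modules of every rank.

\begin{Theorem*}\noindent{\bf \ref{ranks}.}
For every prime $p$ and every $k\geq 1$ there are a four dimensional complete unramified regular local ring $S$ of mixed characteristic $p$ and a radical extension of type $(p,\dots,p)$ and degree $p^{2k+1}$ with the following property: the integral closure $R$ has a small CM module of rank $r\geq 1$ if and only if $p^k\mid r$.
\end{Theorem*}

The strategy for \ref{main} is to choose the radicands so that $R[1/p]$ is a localization of a toric ring, while along $p$ the ring $R$ is a base change of the maximal order of a group algebra $\QQ_p[\Gamma]$. A reflexive module of rank one is then described by a monomial ideal together with a lattice $\Lambda\subset \QQ_p[\Gamma]$. If the module is $S$-free, then $\Lambda$ has a basis that is triangular for a certain partial order on $\Gamma$. We show that no lattice over the maximal order has such a basis.

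\section{Preliminaries}
This section sets up notation and proves two lemmas on lattices. All rings are commutative and Noetherian, and $p$ is a fixed prime.

\begin{conv}\normalfont\label{conv1}
\begin{itemize}
\item Let $S$ be a regular local ring and $R$ a module finite extension domain with quotient field $K$. By the Auslander-Buchsbaum formula, a \textbf{small CM module} over $R$ is the same as a nonzero finite $R$-module that is free over $S$. It is \textbf{birational} if it has rank one over $R$, so that it is isomorphic to a fractional ideal in $K$. If $R$ is normal, a small CM module is a reflexive $R$-module.
\item For $d,d'\in\ZZ^n$, we write $d\leq d'$ if $d_i\leq d_i'$ for all $i$, and $x^d:=x_1^{d_1}\cdots x_n^{d_n}$.
\item Let $\Gamma$ be a finite Abelian group, written additively. Elements of the group algebra $\QQ_p[\Gamma]$ are written $\lambda=\sum_{\gamma}\lambda(\gamma)\sigma^{\gamma}$. For $C\subseteq\Gamma$, the span of the $\sigma^\gamma$ with $\gamma\in C$ is denoted $\QQ_p[C]$.
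\item $\OO_\Gamma$ denotes the integral closure of $\ZZ_p$ in $\QQ_p[\Gamma]$. A \textbf{$\Gamma$-lattice} is a finitely generated $\OO_\Gamma$-submodule of $\QQ_p[\Gamma]$ that spans $\QQ_p[\Gamma]$ over $\QQ_p$.
\end{itemize}
\end{conv}

\begin{rem}\normalfont\label{maxorder}
The ring $\OO_\Gamma$ is a finite product of complete discrete valuation rings. Hence every $\Gamma$-lattice is a free $\OO_\Gamma$-module of rank one. If $\Delta\subseteq\Gamma$ is a subgroup, then $\OO_\Delta\subseteq\OO_\Gamma$. We need two further facts.
\begin{enumerate}
\item If $\Delta_0\subseteq\Gamma$ has order $p$, the idempotent $\epsilon:=p^{-1}\sum_{\delta\in\Delta_0}\sigma^\delta$ lies in $\OO_\Gamma$.
\item If $\Gamma$ is cyclic and $p^2$ divides $|\Gamma|$, then $\OO_\Gamma$ cannot be generated by two elements as a $\ZZ_p[\Gamma]$-module. Indeed, $\ZZ_p\times\ZZ_p[\zeta_p]\times\ZZ_p[\zeta_{p^2}]$ is a direct factor of $\OO_\Gamma$. Therefore $\OO_\Gamma$ maps onto $\FF_p^3$ with trivial $\Gamma$-action.
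\end{enumerate}
\end{rem}

\begin{Lemma}\label{alongp}
Let $E$ be a regular local ring that is a flat $\ZZ_p$-algebra, with $E/pE\simeq\kappa[[a_1,\dots,a_n]]$ for a field $\kappa$ in which $\FF_p$ is algebraically closed. Then $\OO_\Gamma\otimes_{\ZZ_p}E$ is the integral closure of $E$ in $E[1/p][\Gamma]$. Every reflexive fractional ideal $M$ of this ring with $M[1/p]=E[1/p][\Gamma]$ equals $\Lambda\otimes_{\ZZ_p}E$ for some $\Gamma$-lattice $\Lambda$.
\end{Lemma}
\demo Write $\OO_\Gamma=\prod_j\OO_j$, where $\OO_j$ is a DVR with uniformizer $\varpi_j$ and residue field $k_j$. The ring $\OO_j\otimes E$ is finite and free over $E$, and $\varpi_j$ is a nonzerodivisor in its Jacobson radical. The quotient by $\varpi_j$ is $(k_j\otimes_{\FF_p}\kappa)[[a_1,\dots,a_n]]$, and $k_j\otimes_{\FF_p}\kappa$ is a field. Thus $\OO_j\otimes E$ is a regular local ring, which gives the first assertion. Moreover $(\varpi_j)$ is its only height one prime containing $p$. So the $j$-th component of $M$ is generated by $\varpi_j^{e_j}$ for some $e_j\in\ZZ$, and we take $\Lambda:=\prod_j\varpi_j^{e_j}\OO_j$.
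\QED

The next lemma is a version over a DVR of Klyachko's compatibility condition for toric vector bundles \cite{Kl}; see also \cite[Section 4]{BL}. We prove the form that we use.

\begin{Lemma}\label{rees}
Let $V$ be a DVR with maximal ideal $pV$ and quotient field $F$, and set $A:=V[x_1,\dots,x_n]_{(p,x)}$. Let $I$ be a finite set, $w:I\rightarrow\ZZ^n$ an injective map and $\Lambda\subset F^I$ a finitely generated $V$-module spanning $F^I$. Suppose that
\[N:=\{(c_\gamma)\in A[1/p]^I\;|\;(c_\gamma x^{w(\gamma)})\in\Lambda\otimes_VA_{(p)}\}\]
is a free $A$-module. Then $\Lambda$ has a $V$-basis $(\lambda_\gamma)_{\gamma\in I}$ such that $\lambda_\gamma(\delta)=0$ unless $w(\delta)\leq w(\gamma)$.
\end{Lemma}
\demo For $d\in\ZZ^n$ set
\[\Lambda_d:=\{\lambda\in\Lambda\;|\;\lambda(\gamma)=0\text{ unless }w(\gamma)\leq d\}.\]
Let $\mathscr{N}$ be the set of $(c_\gamma)\in F[x]^I$ that lie in $N$, so that $N=\mathscr{N}\otimes_{V[x]}A$. Since $F[x^{\pm1}]\cap A_{(p)}=V[x^{\pm1}]$, the condition defining $\mathscr{N}$ reads $(c_\gamma x^{w(\gamma)})\in\Lambda\otimes_V V[x^{\pm1}]$. Hence $\mathscr{N}$ is a $\ZZ^n$-graded $V[x]$-module, with
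\[\mathscr{N}_d=\{(\lambda(\gamma)x^{d-w(\gamma)})_\gamma\;|\;\lambda\in\Lambda_d\}\simeq\Lambda_d.\]
It is contained in $p^{-e}V[x]^I$ for large $e$, so it is finitely generated.

Since $N$ is free of rank $|I|$, the vector space $\mathscr{N}/(p,x)\mathscr{N}$ has dimension $|I|$. By the graded Nakayama lemma, $\mathscr{N}$ is generated by $|I|$ homogeneous elements, and these must form a basis. Let them correspond to elements $\lambda_j\in\Lambda_{d_j}$. Taking the part of degree $d$, we see that $\{\lambda_j\,|\,d_j\leq d\}$ is a basis of $\Lambda_d$. Comparing ranks,
\[\#\{j\,|\,d_j\leq d\}=\#\{\gamma\,|\,w(\gamma)\leq d\}\qquad\text{for all }d\in\ZZ^n.\]
Taking differences in each coordinate of $d$ shows that the $d_j$ are exactly the $w(\gamma)$. Index the $\lambda_j$ by $I$ accordingly. They form a basis of $\Lambda$, because $\Lambda_d=\Lambda$ for $d$ large.
\QED

\section{A necessary condition for a birational small CM module}
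We now attach a radical extension to each subgroup of $(\ZZ/m)^n$, and translate the existence of a birational small CM module into a statement about $\Gamma$-lattices.

\begin{conv}\normalfont\label{mainconv}
Fix integers $m\geq2$, $n\geq1$ and a subgroup $\Gamma\subseteq(\ZZ/m)^n$. Set
\[P:=\ZZ_p[x_1,\dots,x_n,a_1,\dots,a_n],\qquad S:=P_{(p,x,a)},\qquad f_i:=x_i^m+p^ma_i,\]
and let $L$ be the quotient field of $S$. Then $P[1/p]$ is the polynomial ring over $\QQ_p$ in the $x_i$ and the $f_i$. Choose $\omega_i$ with $\omega_i^m=f_i$. The ring
\[T:=\QQ_p[x_1,\dots,x_n,\omega_1,\dots,\omega_n]\]
is a polynomial ring, free of rank $m^n$ over $P[1/p]$.

For $c\in\ZZ^n$ and $\gamma\in\Gamma$, let $w^c(\gamma)\in\ZZ^n$ be the unique lift of $\gamma$ whose $i$-th entry lies in $[c_i,c_i+m)$ for each $i$. Define
\[K:=\bigoplus_{\gamma\in\Gamma}L\,\omega^{w^0(\gamma)},\qquad B_c:=\bigoplus_{\gamma\in\Gamma}P[1/p]\,\omega^{w^c(\gamma)}=K\cap\omega^cT.\]
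Then $K$ is a field of degree $|\Gamma|$ over $L$. Let $R$ be the integral closure of $S$ in $K$.
\end{conv}

\begin{rem}\normalfont\label{type}
Suppose $\Gamma=\langle\gamma_1\rangle\oplus\dots\oplus\langle\gamma_k\rangle$ with $\gamma_j$ of order $m_j$. The elements $\theta_j:=\omega^{w^0(\gamma_j)}$ generate $K$ over $L$, and $\theta_j^{m_j}$ is a monomial in the $f_i$. So $K/L$ is radical of type $(m_1,\dots,m_k)$.
\end{rem}

\begin{Lemma}\label{generic}
Every reflexive $R$-module of rank one is isomorphic to a fractional ideal $M\subset K$ such that $M[1/p]=B_c\otimes_PS$ for some $c\in\ZZ^n$.
\end{Lemma}
\demo The ring $B:=B_0=K\cap T$ is the integral closure of $P[1/p]$ in $K$. Thus $R[1/p]=B\otimes_PS$ is a localization of $B$, and every divisor class of $R[1/p]$ comes from $B$. It therefore suffices to show that every divisor class of $B$ is represented by some $B_c$.

Let $h:=f_1\cdots f_n$. The ring $B[1/h]$ is the group ring over $\QQ_p[x]$ of the preimage of $\Gamma$ in $\ZZ^n$. It is a Laurent polynomial ring over $\QQ_p[x]$, hence factorial. So the class group of $B$ is generated by the height one primes containing $h$. As $T$ is finite over $B$, these are among the contractions of the primes $\omega_iT$. Their valuations are positive multiples of the restrictions to $K$ of the $\omega_i$-adic valuations of $T$. A divisorial ideal supported on these primes thus has the form
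\[\{b\in B[1/h]\;|\;\ord_{\omega_i}(b)\geq c_i\text{ for all }i\}=K\cap\omega^cT=B_c.\]
\QED

Let $E$ be the completion of $S_{(p,a)}$. The $x_i$ and the $f_i$ are units in $E$, and $E/pE=\FF_p(x)[[a]]$. The $p$-adic valuation of $\binom{1/m}{j}p^{mj}$ is at least $j(m-\ord_p(m)-1)\geq0$. Hence the binomial series defines elements
\begin{equation}\label{units}
u_i:=(1+p^ma_ix_i^{-m})^{1/m}\in1+(a)E,\qquad f_i=(x_iu_i)^m.
\end{equation}
We obtain an isomorphism of $E[1/p]$-algebras
\begin{equation}\label{iso}
R[1/p]\otimes_SE\;\simeq\;E[1/p][\Gamma],\qquad\omega^w\mapsto x^wu^w\sigma^{\gamma},
\end{equation}
where $w\in\ZZ^n$ is any lift of $\gamma\in\Gamma$.

\begin{Lemma}\label{special}
Let $M$ be as in \ref{generic}. Under {\rm(\ref{iso})}, we have $M\otimes_SE=\Lambda\otimes_{\ZZ_p}E$ for some $\Gamma$-lattice $\Lambda$.
\end{Lemma}
\demo Since $S$ is excellent, $R\otimes_SE$ is normal. So it is the integral closure of $E$ in $E[1/p][\Gamma]$. By flatness, $M\otimes_SE$ is a reflexive fractional ideal of this ring. It becomes the unit ideal after inverting $p$, because the $f_i$ are units in $E$. Now apply \ref{alongp}.
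\QED

For $c\in\ZZ^n$, define a partial order on $\Gamma$ by
\[\delta\preceq_c\gamma\quad\text{if and only if}\quad w^c(\delta)\leq w^c(\gamma).\]
Call a $\ZZ_p$-basis $(\lambda_\gamma)_{\gamma\in\Gamma}$ of a $\Gamma$-lattice \textbf{$c$-triangular} if $\lambda_\gamma(\delta)=0$ unless $\delta\preceq_c\gamma$. Linear independence then forces $\lambda_\gamma(\gamma)\neq0$.

\begin{Proposition}\label{criterion}
If $R$ admits a birational small CM module, then for some $c\in\ZZ^n$ there is a $\Gamma$-lattice with a $c$-triangular basis.
\end{Proposition}
\demo We may take the module to be a fractional ideal $M$ as in \ref{generic}. Let $c$ and $\Lambda$ be given by \ref{generic} and \ref{special}, and write $w:=w^c$. Set
\[A:=S/(a)=\ZZ_p[x]_{(p,x)},\qquad E_0:=E/(a)E,\qquad N:=M/(a)M.\]
Then $E_0$ is the completion of the DVR $A_{(p)}$, and $N$ is a free $A$-module. Since $A[1/p]\cap E_0=A$, freeness gives
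\begin{equation}\label{intersection}
N=N[1/p]\cap(N\otimes_AE_0)\qquad\text{inside }N\otimes_AE_0[1/p].
\end{equation}

By \ref{generic}, the images $e_\gamma$ of the elements $\omega^{w(\gamma)}$ form a basis of $N[1/p]$ over $A[1/p]$. Reduce (\ref{iso}) modulo $(a)$. As $u_i\equiv1$, this identifies $N\otimes_AE_0[1/p]$ with $E_0[1/p][\Gamma]$ by $e_\gamma\mapsto x^{w(\gamma)}\sigma^\gamma$. By \ref{special}, it carries $N\otimes_AE_0$ onto $\Lambda\otimes E_0$. Thus (\ref{intersection}) becomes
\[N=\Big\{\sum_\gamma c_\gamma e_\gamma\;\Big|\;c_\gamma\in A[1/p],\ \sum_\gamma c_\gamma x^{w(\gamma)}\sigma^\gamma\in\Lambda\otimes A_{(p)}\Big\}.\]
The conclusion follows from \ref{rees}, with $V=\ZZ_p$ and $I=\Gamma$.
\QED

A variant of this argument already gives an example with square free radicands. For $p=2$ it is a generic form of the non Cohen-Macaulay ring in \cite[Example 2.12]{Sr1}.

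\begin{Example}\normalfont\label{squarefree}
For this example only, let $V:=\ZZ_p[t]_{(p)}$ and
\[S:=V[x_1,x_2,a_1,a_2]_{(p,x,a)},\qquad f:=t(x_1^p+p^pa_1),\qquad g:=t(x_2^p+p^pa_2).\]
Then $f$ and $g$ are non associate prime elements of $S$. Let $\omega^p=f$ and $\mu^p=g$, and let $R$ be the integral closure of $S$ in $L(\omega,\mu)$. We claim that $R$ has no birational small CM module.

Suppose $M$ is one. The ring $R[1/p]$ is a localization of the polynomial ring $\QQ_p(t)[x_1,x_2,\omega,\mu]$, so it is factorial. We may therefore assume that $M[1/p]=R[1/p]$, which has the basis $\omega^i\mu^j$, $0\leq i,j<p$, over $S[1/p]$.

Define $E$, $u_i$, $A$, $E_0$ and $N$ as above, with $m=p$. Let $\tau^p=t$ and $\Gamma=\ZZ/p$. Then $E[\tau]$ is a regular local ring with $E[\tau]/(p)=\FF_p(t^{1/p},x)[[a]]$. There is an isomorphism
\[R[1/p]\otimes_SE\simeq E[\tau][1/p][\Gamma],\qquad\omega\mapsto x_1u_1\tau\sigma,\quad\mu\mapsto x_2u_2\tau.\]
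As in \ref{special}, we may apply \ref{alongp} to $E[\tau]$. We get a $\Gamma$-lattice $\Lambda$ with
\[M\otimes_SE=\Lambda\otimes E[\tau]=\bigoplus_{l=0}^{p-1}\tau^l(\Lambda\otimes E).\]

Modulo $(a)$, the basis element $\omega^i\mu^j$ maps to $x_1^ix_2^j\tau^{i+j}\sigma^i$. By (\ref{intersection}), $N$ is a direct sum of $p$ submodules, indexed by the class of $i+j$ modulo $p$. The class of $p-1$ occurs only when $i+j=p-1$, and the corresponding summand is
\[\Big\{(c_i)\in A[1/p]^p\;\Big|\;\sum_{i=0}^{p-1}c_ix_1^ix_2^{p-1-i}\sigma^i\in\Lambda\otimes A_{(p)}\Big\}.\]
It is free over $A$, and the vectors $(i,p-1-i)$ are pairwise incomparable. By \ref{rees}, $\Lambda\otimes V$ has a basis of the form $p^{\nu_i}\sigma^i$. The $\nu_i$ are all equal, since $\Lambda$ is stable under $\sigma$. But then $\Lambda\otimes V$ is not stable under the idempotent $\epsilon$ of \ref{maxorder}(1), a contradiction.
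\QED
\end{Example}

\section{Non-existence of birational small CM modules}
It remains to show that the bases in \ref{criterion} do not exist when $\Gamma$ is suitably embedded in $(\ZZ/m)^n$.

\begin{conv}\normalfont\label{conv4}
We keep the notation of \ref{mainconv}. In \ref{cosets}--\ref{allchar} we suppose given $c\in\ZZ^n$ and a $\Gamma$-lattice $\Lambda$ with a $c$-triangular basis $(\lambda_\gamma)$. We write $\preceq$ for $\preceq_c$ and set
\[\nu(\gamma):=\ord_p\lambda_\gamma(\gamma).\]
The $n$ projections $\Gamma\rightarrow\ZZ/m$ are called the \textbf{coordinates}. For a coordinate $\chi$, let $w_\chi(\gamma)$ be the corresponding entry of $w^c(\gamma)$. A subgroup of $\Gamma$ is \textbf{closed} if it is the intersection of the kernels of a set of coordinates. This set may be empty, so $\Gamma$ is closed. The words minimal and maximal in a subset $C\subseteq\Gamma$ refer to the restriction of $\preceq$ to $C$.
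\end{conv}

\begin{Lemma}\label{cosets}
Let $C$ be a coset of a closed subgroup $\Delta$. Then there is an $\OO_\Delta$-submodule $\Lambda_C\subset\QQ_p[C]$ with a $\ZZ_p$-basis $(\lambda^C_\gamma)_{\gamma\in C}$ such that $\lambda_\gamma^C(\delta)=0$ unless $\delta\preceq\gamma$, and $\ord_p\lambda^C_\gamma(\gamma)=\nu(\gamma)$.
\end{Lemma}
\demo Write $\Delta=\bigcap_{\chi\in J}\ker\chi$. For $\chi\in J$, the function $w_\chi$ takes a single value $w_\chi(C)$ on $C$, and these values characterize the elements of $C$. Set
\[D:=\{\gamma\in\Gamma\;|\;w_\chi(\gamma)\leq w_\chi(C)\text{ for all }\chi\in J\}.\]
Both $D$ and $D\setminus C$ are unions of cosets of $\Delta$, and both are closed under passing to smaller elements for $\preceq$.

It follows that $\Lambda\cap\QQ_p[D]$ is an $\OO_\Delta$-module with basis $(\lambda_\gamma)_{\gamma\in D}$. The projection $\QQ_p[D]\rightarrow\QQ_p[C]$ is $\QQ_p[\Delta]$-linear, and it kills $\lambda_\gamma$ for $\gamma\in D\setminus C$. Let $\Lambda_C$ be the image of $\Lambda\cap\QQ_p[D]$, and $\lambda^C_\gamma$ the image of $\lambda_\gamma$.
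\QED

\begin{Lemma}\label{minmax}
Let $C$ be a coset of a closed subgroup $\Delta$ whose order is divisible by $p$. There are integers $\alpha>\beta$ such that $\nu=\alpha$ on the minimal elements of $C$ and $\nu=\beta$ on the maximal elements of $C$. In particular, no element is both minimal and maximal in $C$.
\end{Lemma}
\demo The group $\Delta$ preserves $\Lambda_C$ and permutes $C$ transitively. So there are integers $\alpha,\beta$ such that for all $\gamma\in C$,
\[\Lambda_C\cap\QQ_p\sigma^\gamma=p^\alpha\ZZ_p\sigma^\gamma,\qquad\{\lambda(\gamma)\;|\;\lambda\in\Lambda_C\}=p^\beta\ZZ_p.\]
If $\gamma$ is minimal, the basis element $\lambda^C_\gamma$ is a multiple of $\sigma^\gamma$, whence $\nu(\gamma)=\alpha$. If $\gamma$ is maximal, $\lambda^C_\gamma$ is the only basis element with a nonzero coefficient at $\gamma$, whence $\nu(\gamma)=\beta$. Finally, let $\epsilon\in\OO_\Delta$ be as in \ref{maxorder}(1). The element $\epsilon\cdot p^\alpha\sigma^\gamma\in\Lambda_C$ has coefficient $p^{\alpha-1}$ at $\gamma$. Thus $\beta\leq\alpha-1$.
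\QED

\begin{Lemma}\label{twolevels}
Let $\Delta$ be a closed cyclic subgroup of order $q$, with $p\mid q$. Suppose that $\chi$ and $-\chi$ are coordinates and that $\chi$ is injective on $\Delta$. Then there are $\gamma_0\in\Delta$, a generator $\delta$ of $\Delta$ and an integer $0<s<q$ such that, with $\gamma_j:=\gamma_0+j\delta$,
\begin{enumerate}
\item every element of $J_0:=\{\gamma_0,\dots,\gamma_{s-1}\}$ is minimal in $\Delta$;
\item every element of $J_1:=\{\gamma_s,\dots,\gamma_{q-1}\}$ is maximal in $\Delta$;
\item $\gamma_i\preceq\gamma_j$ implies $i\leq j$, for $0\leq i,j<q$.
\end{enumerate}
\end{Lemma}
\demo On $\Delta$, each of $w_\chi$ and $w_{-\chi}$ takes as values $q$ consecutive multiples of $m/q$. List the elements of $\Delta$ as $\gamma_0,\dots,\gamma_{q-1}$ in increasing order of $w_\chi$. Then (3) holds, and $\gamma_j=\gamma_0+j\delta$ where $\delta\in\Delta$ satisfies $\chi(\delta)=m/q$.

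In passing from $\gamma_j$ to $\gamma_{j+1}$, the function $w_{-\chi}$ decreases by $m/q$, unless it takes its least value at $\gamma_j$. Let $\gamma_{s-1}$ be the element where this least value is taken, so $0<s\leq q$. Then $w_{-\chi}$ is strictly decreasing along $J_0$ and along $J_1$, while $w_\chi$ is strictly increasing. Hence a relation $\gamma_i\preceq\gamma_j$ with $i\neq j$ requires $\gamma_i\in J_0$ and $\gamma_j\in J_1$. This proves (1) and (2). If $s=q$, every element would be both minimal and maximal, contrary to \ref{minmax}.
\QED

\begin{Proposition}\label{psquare}
In the situation of \ref{twolevels}, $q$ is not divisible by $p^2$.
\end{Proposition}
\demo Apply \ref{cosets} and \ref{minmax} with $C=\Delta$. With respect to the ordering $\gamma_0,\dots,\gamma_{q-1}$, the basis $(\lambda^\Delta_{\gamma_j})$ of $\Lambda_\Delta$ is given by a triangular matrix. Its first $s$ diagonal entries have valuation $\alpha$, and the remaining $q-s$ have valuation $\beta$. The elements
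\[\sigma^{j\delta}\lambda^\Delta_{\gamma_0}\quad(0\leq j<s),\qquad\sigma^{j\delta}\lambda^\Delta_{\gamma_s}\quad(0\leq j<q-s)\]
lie in $\Lambda_\Delta$. They are also given by a triangular matrix, with diagonal entries of the same valuations. Comparing determinants, they form a basis of $\Lambda_\Delta$. So $\Lambda_\Delta$ is generated over $\ZZ_p[\Delta]$ by two elements. Since $\Lambda_\Delta$ is a $\Delta$-lattice, it is isomorphic to $\OO_\Delta$. The assertion now follows from \ref{maxorder}(2).
\QED

\begin{Proposition}\label{allchar}
Suppose that every homomorphism $\Gamma\rightarrow\ZZ/m$ is a coordinate. Then $p\nmid|\Gamma|$ or $|\Gamma|=p$.
\end{Proposition}
\demo The ring $\ZZ/m$ is self-injective and $m\Gamma=0$. So every homomorphism from a subgroup of $\Gamma$ to $\ZZ/m$ extends to a coordinate, and every subgroup is closed. Suppose that $p$ divides $|\Gamma|$ and $|\Gamma|\neq p$. Then $\Gamma$ has a subgroup $\Delta$ isomorphic to $\ZZ/p^2$, to $(\ZZ/p)^2$, or to $\ZZ/p\ell$ for a prime $\ell\neq p$. The first case is excluded by \ref{psquare}.

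Suppose $\Delta\simeq(\ZZ/p)^2$. Choose coordinates $\chi,\chi'$ whose restrictions to $\Delta$ are linearly independent over $\FF_p$. Each of $w_\chi$ and $w_{\chi'}$ takes $p$ values on $\Delta$, and every pair of values occurs. Let $\gamma\in\Delta$ have the least $w_\chi$ and the greatest $w_{\chi'}$. Let $\gamma'\in\Delta$ have the greatest $w_\chi$ and the least $w_{\chi'}$. Set $C:=\gamma+\langle\gamma'-\gamma\rangle$, a coset of a subgroup of order $p$. Both $\chi$ and $\chi'$ separate $\gamma$ from $\gamma'$, so both are injective on $C$. Injectivity of $\chi$ shows that $\gamma$ is minimal in $C$, and injectivity of $\chi'$ shows that it is maximal in $C$. This contradicts \ref{minmax}.

Finally, suppose $\Delta\simeq\ZZ/p\ell$. Let $J_0$ and $J_1$ be as in \ref{twolevels}, and choose a coordinate $\psi$ whose restriction to $\Delta$ has kernel $p\Delta$. The fibers of $w_\psi$ on $\Delta$ are the cosets of $p\Delta$. Let $H_0$ and $H_1$ be the fibers on which $w_\psi$ is least and greatest respectively.

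Take $\gamma\in H_0$ and set $C:=\gamma+\ell\Delta$, a coset of a subgroup of order $p$. Since $\psi$ is injective on $C$, the element $\gamma$ is minimal in $C$. By \ref{minmax} it is not maximal in $C$, hence not maximal in $\Delta$. So $\gamma\notin J_1$, and we conclude that $H_0\subseteq J_0$. In the same way, $H_1\subseteq J_1$.

A coset of $p\Delta$ consists of the $\ell$ elements $\gamma_j$ with $j$ in a fixed class modulo $p$. As $J_0$ and $J_1$ are intervals in the list $\gamma_0,\dots,\gamma_{p\ell-1}$, each of them has at least $p(\ell-1)+1$ elements. Hence $p\ell\geq2p(\ell-1)+2$, which is impossible for $\ell\geq2$.
\QED

\begin{Theorem}\label{main}
Let $p$ be a prime, $m_1,\dots,m_k$ positive integers and $d:=m_1\cdots m_k$.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item For every unramified regular local ring $S$ of mixed characteristic $p$, the integral closure of $S$ in every radical extension of type $(m_1,\dots,m_k)$ admits a birational small CM module.
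\item Either $p\nmid d$ or $d=p$.
\end{enumerate}
\item Let $p^2\mid m$, let $S:=\ZZ_p[x,y,a,b]_{(p,x,y,a,b)}$ and
\[f:=(x^m+p^ma)(y^m+p^mb)^{m-1}.\]
Then the integral closure of $S$ in $L(\sqrt[m]{f})$ admits no birational small CM module.
\end{enumerate}
\end{Theorem}
\demo For (1), assume first that (b) holds. If $p\nmid d$, the $m_i$ are units in $S$, and the integral closure is itself Cohen-Macaulay by \cite[Proposition 2.4]{Sr1}. If $d=p$, the extension is obtained by adjoining one $p$-th root, and the main theorem of \cite{Ka1} provides a birational small CM module.

Now assume that (b) fails. Let $\Gamma:=\prod_i\ZZ/m_i$ and let $m$ be its exponent. Embed $\Gamma$ in $(\ZZ/m)^d$ by means of all $d$ homomorphisms $\Gamma\rightarrow\ZZ/m$, and form $S$, $K$ and $R$ as in \ref{mainconv}. The ring $S$ is an unramified regular local ring, and $K/L$ is radical of type $(m_1,\dots,m_k)$ by \ref{type}. By \ref{allchar}, no $\Gamma$-lattice has a $c$-triangular basis for any $c$. By \ref{criterion}, $R$ has no birational small CM module. Thus (a) fails.

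For (2), take $n=2$ and let $\Gamma\subset(\ZZ/m)^2$ be generated by $(1,-1)$. Then $K=L(\omega_1\omega_2^{m-1})$, and $(\omega_1\omega_2^{m-1})^m=f$ after renaming the variables. The two coordinates have the form $\chi$ and $-\chi$ with $\chi$ injective. If $R$ had a birational small CM module, \ref{criterion} would put us in the situation of \ref{twolevels} with $\Delta=\Gamma$ and $q=m$. This contradicts \ref{psquare}.
\QED

\begin{rem}\normalfont
The proof of \ref{generic} uses that $S$ is a localization of a polynomial ring. The class group may grow under completion, and we do not know whether the completions of the rings in \ref{main} have birational small CM modules.
\end{rem}

\section{Ranks of small CM modules}
In this section the base ring may be complete and the modules may have any rank. The idea is that a small CM module, reduced modulo a system of parameters, is forced to be a vector space over a large inseparable extension of the residue field.

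\begin{conv}\normalfont\label{conv5}
Fix $k\geq1$. Let $S$ be an unramified regular local ring of dimension four, with maximal ideal $(p,x_1,x_2,x_3)$, residue field $\kappa$ and quotient field $L$. Suppose given $a_{ij}\in S$, for $1\leq i\leq k$ and $1\leq j\leq3$, whose images $\bar a_{ij}\in\kappa$ are $p$-independent. This means that
\[\kappa':=\kappa[Z_{ij}]/(Z_{ij}^p-\bar a_{ij})\]
is a field, necessarily of degree $p^{3k}$ over $\kappa$. Set $f_{ij}:=x_j^p+pa_{ij}$.

Let $\pi^p=p$. Then $S':=S[\pi]$ is a regular local ring with maximal ideal $(\pi,x_1,x_2,x_3)$. Denote its quotient field by $L'$. The polynomials
\[F_{ij}(Z):=p^{-1}\big((x_j+\pi Z)^p-f_{ij}\big)\]
are monic, have coefficients in $S'$, and are congruent to $Z^p-a_{ij}$ modulo $\pi$. Define
\[T:=S'[Z_{ij}]/(F_{ij}(Z_{ij})).\]
Let $z_{ij}\in T$ be the image of $Z_{ij}$ and $\omega_{ij}:=x_j+\pi z_{ij}$, so that $\omega_{ij}^p=f_{ij}$.

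The ring $T$ is free of rank $p^{3k}$ over $S'$, with closed fiber $\kappa'$. Hence it is a regular local ring. Inside its quotient field, set
\[K:=L\big(\pi,\ \omega_{i1}\omega_{i3}^{p-1},\ \omega_{i2}\omega_{i3}^{p-1}\;\big|\;1\leq i\leq k\big).\]
The integral closure of $S$ in $K$ is $R:=K\cap T$.
\end{conv}

\begin{rem}\normalfont\label{degree}
We have $[K:L']\leq p^{2k}$. The quotient field of $T$ is $K(\omega_{13},\dots,\omega_{k3})$, so its degree over $K$ is at most $p^k$. Since its degree over $L'$ is $p^{3k}$, both inequalities are equalities. Thus $K/L$ is radical of type $(p,\dots,p)$ and degree $p^{2k+1}$, and $T$ is a small CM $R$-module of rank $p^k$.
\end{rem}

Write $\bar S:=S'/\pi S'=S/pS$, $\bar R:=R/\pi R$ and $\bar T:=T/\pi T$. Since $\pi T\cap K=\pi R$, the ring $\bar R$ is a subring of the domain $\bar T$.

\begin{Lemma}\label{operators}
Let $M$ be a small CM $R$-module and $\bar M:=M/\pi M$. Then there are $\bar S$-linear endomorphisms $Y_{ij}$ of $\bar M$ such that the endomorphisms
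\[W_{i,jl}:=x_lY_{ij}-x_jY_{il}\]
all commute with one another and satisfy $W_{i,jl}^p=x_l^pa_{ij}-x_j^pa_{il}$.
\end{Lemma}
\demo The module $M$ is free over $S'$, so $\bar M$ is free over $\bar S$. Consider the elements
\[v_{i,jl}:=x_lz_{ij}-x_jz_{il}=\pi^{-1}(x_l\omega_{ij}-x_j\omega_{il})\in T.\]
For $1\leq h\leq3$ we have $\omega_{ij}\omega_{ih}^{p-1}=f_{ih}\,\omega_{ij}/\omega_{ih}\in K$. Hence $v_{i,jl}\,\omega_{ih}^{p-1}\in K\cap T=R$. As $\omega_{ih}\equiv x_h$ modulo $\pi T$, the image $\bar v_{i,jl}\in\bar T$ lies in $\bar R[1/x_h]$ for each $h$.

So $\bar v_{i,jl}$ acts on $\bar M\otimes_{\bar S}\operatorname{Frac}(\bar S)$ and preserves each $\bar M[1/x_h]$. It therefore preserves their intersection, which is $\bar M$ by freeness. Let $W_{i,jl}$ be the resulting endomorphism of $\bar M$. These endomorphisms commute, and they satisfy the following relations, which hold for the $\bar v_{i,jl}$ in $\bar T$:
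\begin{gather*}
W_{i,jl}=-W_{i,lj},\qquad W_{i,jl}^p=x_l^pa_{ij}-x_j^pa_{il},\\
x_1W_{i,23}-x_2W_{i,13}+x_3W_{i,12}=0.
\end{gather*}
Now $x_1,x_2,x_3$ is a regular sequence on the free module $\operatorname{End}_{\bar S}(\bar M)$. So the last relation is a combination of Koszul relations. This says precisely that $W_{i,jl}=x_lY_{ij}-x_jY_{il}$ for suitable $Y_{i1},Y_{i2},Y_{i3}$.
\QED

\begin{Proposition}\label{divisible}
With notation as in \ref{conv5}, the rank of every small CM $R$-module is divisible by $p^k$.
\end{Proposition}
\demo Let $M$ have rank $r$. By \ref{degree}, the vector space $U:=\bar M/(x_1,x_2,x_3)\bar M$ has dimension $rp^{2k}$ over $\kappa$. Let $y_{ij}$ be the endomorphism of $U$ induced by $Y_{ij}$. The associated graded ring of $\operatorname{End}_{\bar S}(\bar M)$ with respect to $(x_1,x_2,x_3)$ is $\operatorname{End}_\kappa(U)[X_1,X_2,X_3]$. The class of $W_{i,jl}$ in degree one is $X_ly_{ij}-X_jy_{il}$.

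Let $\{j,l,h\}=\{1,2,3\}$ and $1\leq i,i'\leq k$. Since $W_{i,jl}$ and $W_{i',jh}$ commute,
\[[\,X_ly_{ij}-X_jy_{il},\;X_hy_{i'j}-X_jy_{i'h}\,]=0.\]
The coefficients of $X_lX_h$ and $X_lX_j$ give $[y_{ij},y_{i'j}]=0$ and $[y_{ij},y_{i'h}]=0$. So all the $y_{ij}$ commute. Likewise, the formula for $W_{i,jl}^p$ gives
\[(X_ly_{ij}-X_jy_{il})^p=X_l^p\bar a_{ij}-X_j^p\bar a_{il},\]
and the coefficient of $X_l^p$ gives $y_{ij}^p=\bar a_{ij}$. Thus $U$ is a vector space over $\kappa'$. It follows that $p^{3k}$ divides $rp^{2k}$.
\QED

\begin{Theorem}\label{ranks}
For every prime $p$ and every $k\geq 1$ there are a four dimensional complete unramified regular local ring $S$ of mixed characteristic $p$ and a radical extension of type $(p,\dots,p)$ and degree $p^{2k+1}$ with the following property: the integral closure $R$ has a small CM module of rank $r\geq 1$ if and only if $p^k\mid r$.
\end{Theorem}
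\demo Let the $a_{ij}$ be indeterminates, let $V$ be the completion of $\ZZ_p[a_{ij}]_{(p)}$, and set $S:=V[[x_1,x_2,x_3]]$. The hypotheses of \ref{conv5} hold, and $K/L$ has the required type by \ref{degree}. Every rank that occurs is a multiple of $p^k$ by \ref{divisible}. Every positive multiple of $p^k$ is the rank of a direct sum of copies of $T$.
\QED

\begin{rem}\normalfont
The imperfect residue field can be traded for a larger dimension. Take $S:=\ZZ_p[[x_1,x_2,x_3,a_{ij}]]$ with the same radicands. Its localization at $(p,x_1,x_2,x_3)$ satisfies \ref{conv5}, and localizing a small CM module preserves its rank. So here too every rank is divisible by $p^k$. In particular, with $k=1$, three $p$-th roots suffice to rule out a birational small CM module over a power series ring over $\ZZ_p$.
\end{rem}

\end{document}
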